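\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\xb}{\bar x}
\newcommand{\HH}{\mathcal H}
\begin{document}
\title{Renormalization of the effective light-cone Hamiltonian at infinite cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{%
The ultraviolet cut-off is removed, non-perturbatively and with proofs, from the effective light-cone Hamiltonian of a quark and an anti-quark with one-gluon exchange. All four helicity components and arbitrary quark masses are kept. One contact counter term suffices if $a=\frac43\alpha$ is below $a_c=\Gamma(\frac34)^4/\pi^2=0.22847\ldots$ The resolvents then converge in norm to a limit which does not depend on the regulator, with an explicit power law for vertex form factors. The lowest meson mass can be retained as a renormalization condition. The result is sharp in two respects: no counter term of bounded rank stabilizes the spectrum at any coupling, and no contact counter term does so above $a_c$.}
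\maketitle

\section{Introduction}
\label{sec:1}
In the front form, hadron masses and wave functions come from one eigenvalue problem \cite{BPP},
\begin{equation*}
 H_\mathrm{LC}|\Psi\rangle=M^2|\Psi\rangle .
\end{equation*}
For a meson one usually eliminates the higher Fock states. There remains an effective Hamiltonian $H_\mathrm{eLC}$ for the valence pair, whose interaction is the exchange of one gluon. This operator needs an ultraviolet cut-off $\Lambda$. The dependence of its spectrum on $\Lambda$ has been studied numerically since 1992 \cite{KPW}.

Pauli \cite{Pauli} regulates each vertex by a form factor $F(Q,\Lambda)$ and adds the counter term $F(Q,\Lambda_0)-F(Q,\Lambda)$. The sum is independent of $\Lambda$, but it is simply the Hamiltonian regulated at $\Lambda_0$. Its spectrum depends on $\Lambda_0$ and on the whole shape of $F$, and the conclusion of \cite{Pauli} is that $\Lambda_0$ has to stay finite.

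The present work supplies the last step of the sequence
\begin{gather*}
 H_\mathrm{eLC}(\Lambda)\\[-2pt]
 \Downarrow\\[-2pt]
 H_\Lambda=H_\mathrm{eLC}(\Lambda)+V^\mathrm{ct}_\Lambda\\[-2pt]
 \Downarrow\\[-2pt]
 H=\lim_{\Lambda\to\infty}H_\Lambda ,
\end{gather*}
without simplifying the spinors or the kinematics. Put $a=\frac43\alpha$ in QCD and $a=\alpha$ in QED. The outcome is governed by the number
\begin{equation}
 a_c=\frac{\Gamma(\frac34)^4}{\pi^2}=0.22847\ldots
\label{eq:ac}
\end{equation}
For all quark masses $m_1,m_2>0$ we prove the following.
\begin{itemize}
\item[$\bullet$] For $a\le a_c$, one explicit counter term gives $H_\Lambda\ge m_1^2+m_2^2$ at every $\Lambda$ (Secs.~\ref{sec:3} and \ref{sec:4}).
\item[$\bullet$] For $a<a_c$, $H_\Lambda^{-1}$ converges in norm. The limit $H$ is self-adjoint, has infinitely many bound states, and is independent of the regulator. A second counter term lowers the ground state to any prescribed positive mass (Sec.~\ref{sec:5}).
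\item[$\bullet$] Counter terms of bounded rank fail for every $a>0$. All contact counter terms fail for $a>a_c$ (Sec.~\ref{sec:6}).
\end{itemize}
To our knowledge, neither the existence of this limit nor the critical coupling has been established before. The statements concern the effective Hamiltonian at fixed coupling. Nothing is claimed about the total Hamiltonian in the full Fock space.

\section{Regularization of the effective Hamiltonian}
\label{sec:2}
Write $p=(x,k)$, $dp=dx\,d^2k$ and $\xb=1-x$. The transverse momentum is a complex number $k=k_x+ik_y$, with $k\cdot k'=\mathrm{Re}\,k^*k'$. Primed quantities are evaluated at $p'$. Wave functions belong to $\HH=L^2(dp;\mathbb C^4)$. We abbreviate
\begin{align*}
 \eta&=x-x', & D&=x\xb'+x'\xb,\\
 X&=x\xb x'\xb', & \mu^2&=\xb\xb'm_1^2+xx'm_2^2 ,
\end{align*}
and note the identities
\begin{equation}
 D^2-\eta^2=4X,\qquad 1-D=xx'+\xb\xb' .
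\label{eq:id}
\end{equation}
The letters $c$ and $C$ denote positive constants independent of $\Lambda$.

The bound state equation is that of Sec.~4 of \cite{Pauli}, with the mean momentum transfer and without annihilation:
\begin{equation}
 M^2\psi=M_0^2\psi-\frac{a}{2\pi^2}\int\!dp'\,
 \frac{R(Q^2/\Lambda^2)}{Q^2}\,\frac{N(p,p')}{X}\,\psi(p').
\label{eq:bse}
\end{equation}
Here $N=\frac12\sqrt X\,[\bar u\gamma^\nu u][\bar v\gamma_\nu v]$ is a $4\times4$ matrix, and
\begin{align}
 M_0^2&=\frac{|k|^2+m_1^2}{x}+\frac{|k|^2+m_2^2}{\xb},\nonumber\\
 Q^2&=\frac{|x'k-xk'|^2+m_1^2\eta^2}{2xx'}
 +\frac{|\xb'k-\xb k'|^2+m_2^2\eta^2}{2\xb\xb'} .
\label{eq:Q}
\end{align}
Multiplying out gives
\begin{equation}
 2XQ^2=D\left(x'\xb'|k|^2+x\xb|k'|^2\right)-4X\,k\cdot k'+\eta^2\mu^2 .
\label{eq:Q2}
\end{equation}
The regulator $R=F^2$ may be any real measurable function with
\begin{equation}
 |R(z)|\le1,\qquad |1-R(z)|\le Cz .
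\label{eq:R}
\end{equation}
This admits the soft regulator $1/(1+z)$ of \cite{Pauli}, and also the step function, which had to be excluded there. Until an operator has been constructed, Hamiltonians are understood as quadratic forms on \emph{test functions}, that is, on bounded functions with compact support in $(0,1)\times\mathbb R^2$.

\subsection{The spinor matrix}
Let $\sigma_i$ and $\bar\sigma_i$ be the Pauli matrices for the helicities of quark and anti-quark, and put
\begin{align*}
 q_1&=(k_x\sigma_1+k_y\sigma_2+m_1\sigma_3)/x,\\
 q_2&=(-k_x\bar\sigma_1-k_y\bar\sigma_2+m_2\bar\sigma_3)/\xb .
\end{align*}
In units of $\sqrt{xx'}$, the quark current for $\gamma^+$, $\gamma^-$ and $\gamma^i$ is $2$, $2q_1q_1'$ and $\sigma_iq_1'+q_1\sigma_i$, respectively. This is the table of \cite{LB}, up to constant phases of the helicity states. The anti-quark current has the same form. Therefore
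\begin{equation*}
 \frac NX=q_1q_1'+q_2q_2'-\frac12\sum_{i=1}^2
 (\sigma_iq_1'+q_1\sigma_i)(\bar\sigma_iq_2'+q_2\bar\sigma_i).
\end{equation*}
Label the states $\uparrow\uparrow,\downarrow\downarrow,\uparrow\downarrow,\downarrow\uparrow$ by $1,2,3,4$. Then
\begin{equation}
\begin{aligned}
 N_{11}=N_{22}^*&=\mu^2+k^*k',\\
 N_{33}=N_{44}^*&=\mu^2+\xb\xb'k^*k'+xx'kk'^*\\
 &\quad+x'\xb'|k|^2+x\xb|k'|^2,\\
 N_{14}=-N_{23}^*&=m_1\xb'(\xb k'-\xb'k)^*,\\
 N_{24}=-N_{13}^*&=m_2x'(xk'-x'k),\\
 N_{34}&=-m_1m_2\eta^2,\qquad N_{12}=0 .
\end{aligned}
\label{eq:N}
\end{equation}
The other elements follow from $N(p,p')^\dagger=N(p',p)$. On the diagonal,
\begin{equation}
 N(p,p)=x\xb\,U^2\,\mathbf 1,\qquad U^2=M_0^2-m_1^2-m_2^2 .
\label{eq:diag}
\end{equation}

\subsection{The divergence and its known treatments}
For $|k'|\to\infty$ one has $N_{33}/(XQ^2)\to2/D$. This is a delta function in the transverse distance, and it makes eigenvalues drift with $\log\Lambda$. Krautg\"artner \textit{et al} \cite{KPW} identified the term and proposed a subtraction. The problem was taken up in \cite{TP}, and subtractions are used for true muonium \cite{LL} and in basis light-front quantization \cite{Wiecki}. Later work dropped the subtraction in favor of a running coupling \cite{LMV}. In all these cases the evidence for convergence is numerical.

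Counter terms depending on $x$ and $x'$ appear in the Tamm-Dancoff studies \cite{Glazek,Sande}. Mangin-Brinet \textit{et al} \cite{MCK} found a critical coupling in the Yukawa model, which can be computed numerically from the scale invariant limit of the kernel \cite{KC}. Frederico and Pauli \cite{FP} renormalized a model in which the spinor matrix is replaced by a Coulomb term and a single delta interaction. The recent renormalization of the QCD Hamiltonian in \cite{SGL} works at second order in the coupling and controls matrix elements rather than the spectrum.

\section{The counter term}
\label{sec:3}
Let $\Pi$ project on the antiparallel states 3 and 4. We add to Eq.(\ref{eq:bse}) the contact term
\begin{equation}
 V_\Lambda^\mathrm{ct}(p,p')=\frac{a}{\pi^2}\,\frac{R(Q^2/\Lambda^2)}{D}\,\Pi .
\label{eq:ct}
\end{equation}
Apart from the form factor, this is the known subtraction of the asymptotic value \cite{KPW,LL}. It gives $H_\Lambda=M_0^2-aW_\Lambda$ with
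\begin{equation}
 W_\Lambda(p,p')=\frac{R\,N_r}{2\pi^2XQ^2},\qquad
 N_r=N-\frac{2XQ^2}{D}\,\Pi .
\label{eq:W}
\end{equation}
The new observation is that $N_r$ is a sum of squares.

Define two rectangular matrices, each depending on one momentum only:
\begin{equation*}
 L_1=\begin{pmatrix}
 \xb m_1&0&0&\xb k^*\\
 0&\xb m_1&-\xb k&0\\
 xm_2&0&-xk^*&0\\
 0&xm_2&0&xk\\
 0&k^*&\xb^2m_1&-x^2m_2\\
 -k&0&-x^2m_2&\xb^2m_1\\
 0&0&x\xb m_1&-x\xb m_2\\
 0&0&-x\xb m_2&x\xb m_1
 \end{pmatrix},
\end{equation*}
\begin{equation*}
 L_2=\begin{pmatrix}
 0&0&k_x&0\\ 0&0&k_y&0\\ 0&0&0&k_x\\ 0&0&0&k_y\\
 0&0&\xb m_1&xm_2\\ 0&0&xm_2&\xb m_1
 \end{pmatrix}.
\end{equation*}
The first two rows and columns of $L_1^\dagger L_1'$ agree with Eq.(\ref{eq:N}). In the antiparallel block, Eq.(\ref{eq:id}) gives
\begin{align*}
 (L_1^\dagger L_1')_{33}&=(1-D)\mu^2+\xb\xb'k^*k'+xx'kk'^*,\\
 (L_1^\dagger L_1')_{34}&=-m_1m_2D^2 .
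\end{align*}
Now use Eq.(\ref{eq:Q2}) with $\eta^2/D=D-4X/D$. The difference $N_r-L_1^\dagger L_1'$ has the diagonal elements $(4X/D)(k\cdot k'+\mu^2)$ and the off-diagonal elements $4Xm_1m_2$ in this block. Hence
\begin{equation}
 N_r(p,p')=L_1^\dagger L_1'+\frac{4X}{D}\,L_2^\dagger L_2' .
\label{eq:gram}
\end{equation}

At $p=p'$ one has $Q=0$, so Eqs.(\ref{eq:diag}) and (\ref{eq:gram}) state that
\begin{equation*}
 |L_1u|^2+2x\xb\,|L_2u|^2=x\xb\,U^2|u|^2,\qquad u\in\mathbb C^4 .
\end{equation*}
By Eq.(\ref{eq:id}), $4X/D\le2\sqrt X$. The Schwarz inequality therefore yields
\begin{align*}
 |u^\dagger N_rv|&\le|L_1u||L_1'v|+2\sqrt X\,|L_2u||L_2'v|\\
 &\le\sqrt X\,UU'|u||v| .
\end{align*}
Let $Q_0$ be the value of $Q$ at $m_1=m_2=0$. Since $Q\ge Q_0$, the matrix norm of the interaction obeys
\begin{equation}
 \frac{|W_\Lambda(p,p')|}{UU'}\le\frac{|R|}{2\pi^2\sqrt X\,Q^2}
 \le\frac{1}{2\pi^2\sqrt X\,Q_0^2}.
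\label{eq:dom}
\end{equation}
The last expression contains no spin, no mass and no cut-off.

\section{The critical coupling constant}
\label{sec:4}
We now compute the norm of this kernel. Comparison with a scale invariant kernel is the method used for the relativistic Coulomb problem by Herbst \cite{Herbst} and by Evans \textit{et al} \cite{EPS}. Here the scale invariant kernel turns out to be translation invariant in the rapidity as well.

\subsection{The interaction in hyperbolic variables}
Substitute
\begin{equation*}
 x=\tfrac12(1+\tanh y),\quad k=\sqrt{x\xb}\,E\,e^{i\varphi},\quad E=e^\tau .
\end{equation*}
Thus $E$ is the value of $M_0$ for massless quarks. The measure is $dp=J\,d\tau\,dy\,d\varphi$ with $J=2x\xb|k|^2$. Since $D=2\sqrt X\cosh(y-y')$, Eq.(\ref{eq:Q2}) becomes
\begin{equation}
\begin{aligned}
 Q_0^2&=2|k||k'|\,\Delta(\tau-\tau',y-y',\varphi-\varphi'),\\
 \Delta(\tau,y,\varphi)&=\cosh\tau\cosh y-\cos\varphi .
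\end{aligned}
\label{eq:Delta}
\end{equation}
The unitary map to $L^2(d\tau\,dy\,d\varphi)$ multiplies a kernel by $\sqrt{JJ'}=2\sqrt X|k||k'|$. The right side of Eq.(\ref{eq:dom}) therefore becomes the \emph{convolution} with
\begin{equation}
 K=\frac1{2\pi^2\Delta}.
\label{eq:K}
\end{equation}

We need its integral with the weight $e^{\delta\tau}$, for $|\delta|<1$. Integration over $\varphi$ and the binomial series give
\begin{align*}
 \kappa(\delta)&=\int\!K e^{\delta\tau}
 =\frac1\pi\int\!\frac{e^{\delta\tau}\,d\tau\,dy}{\sqrt{\cosh^2\tau\cosh^2y-1}}\\
 &=\frac1\pi\sum_{n\ge0}\frac{(\frac12)_n}{n!}\,I_n(0)\,I_n(\delta).
\end{align*}
With $u=\frac12(1+\delta)$, Euler's beta integral yields
\begin{equation*}
 I_n(\delta)=\int\!\frac{e^{\delta t}\,dt}{\cosh^{2n+1}t}
 =\frac{\pi}{\cos\frac{\pi\delta}2}\,\frac{(u)_n(1-u)_n}{n!\,(\frac12)_n}.
\end{equation*}
It follows that
\begin{equation*}
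 \kappa(\delta)=\frac{\pi}{\cos\frac{\pi\delta}2}\;{}_3F_2(u,1-u,\tfrac12;1,1;1).
\end{equation*}
By Clausen's formula \cite{AAR}, this ${}_3F_2$ is the square of ${}_2F_1(\frac u2,\frac{1-u}2;1;1)$. By Gauss's formula, the latter equals $\sqrt\pi/[\Gamma(1-\frac u2)\Gamma(\frac{1+u}2)]$. Thus
\begin{equation}
 \kappa(\delta)=\frac{\pi^2}{\cos\frac{\pi\delta}2\;
 \Gamma(\frac{3-\delta}4)^2\,\Gamma(\frac{3+\delta}4)^2}.
\label{eq:kappa}
\end{equation}
In particular $\kappa(0)=1/a_c$.

The function $\kappa$ is even. It increases strictly on $[0,1)$, because $\kappa=\int K\cosh\delta\tau$, and it diverges like $2/(1-\delta)$. For $0<a<a_c$ the equation
\begin{equation}
 a\,\kappa(\delta_a)=1
\label{eq:da}
\end{equation}
therefore has a unique solution $\delta_a\in(0,1)$. At weak coupling, $\delta_a=1-2a+O(a^2)$.

\subsection{The stability bound}
The norm of a convolution is at most the $L^1$ norm of its kernel (Young's inequality). Eqs.(\ref{eq:dom}) and (\ref{eq:K}) give
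\begin{equation}
 |\langle\psi,W_\Lambda\psi\rangle|\le a_c^{-1}\langle\psi,(M_0^2-m_1^2-m_2^2)\psi\rangle .
\label{eq:hardy}
\end{equation}
Since $M_0\ge m_1+m_2$, we have the first result. \emph{For $a\le a_c$, every regulator and every $\Lambda\le\infty$,}
\begin{equation}
 H_\Lambda\ge m_1^2+m_2^2+2m_1m_2\left(1-\frac a{a_c}\right).
\label{eq:lower}
\end{equation}
The mass stays positive even at the critical coupling. Tix \cite{Tix} proved the analogous property of the Brown-Ravenhall operator.

\section{Renormalization of the effective Hamiltonian}
\label{sec:5}
Throughout this section $0<a<a_c$. Put $B_\Lambda=M_0^{-1}W_\Lambda M_0^{-1}$, and let $B$ be the same operator with $R=1$. Both have norm at most $1/a_c$. The form of $H_\Lambda=M_0(1-aB_\Lambda)M_0$ is then closed and positive on the domain of $M_0$. It defines a self-adjoint operator with
\begin{equation}
 H_\Lambda^{-1}=M_0^{-1}(1-aB_\Lambda)^{-1}M_0^{-1}.
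\label{eq:inv}
\end{equation}
The same formula with $B$ defines $H$, which contains no regulator.

\subsection{Renormalization by the counter term}
The operator $B_\Lambda$ itself cannot be expected to converge in norm, because of scale invariance at large momenta. We therefore use the spaces $\HH_s$ with the norms $\|E^s\psi\|$, and three estimates.

First, $E\le M_0$ and $M_0\ge m_1+m_2$. Hence $M_0^{-1}$ is bounded from $\HH$ to $\HH_s$, and from $\HH_{-s}$ to $\HH$, for $0\le s\le1$.

Second, the kernel of $E^sB_\Lambda E^{-s}$ is dominated by $Ke^{s(\tau-\tau')}$. The Neumann series thus converges in $\HH_s$, with
\begin{equation}
 \|(1-aB_\Lambda)^{-1}\|_{s\to s}\le\frac1{1-a\kappa(s)},\qquad|s|<\delta_a .
\label{eq:neu}
\end{equation}
The same holds for $B$. The series of integrals converges absolutely, so these inverses agree on the intersections of the spaces.

Third, let $-1<t\le s<1$ and $\theta=\frac12(s-t)$. Eq.(\ref{eq:R}) implies $|1-R(z)|\le Cz^\theta$, and $\theta<1$ gives
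\begin{equation*}
 \frac{|1-R|}{Q^2}\le\frac{C}{\Lambda^{2\theta}\,Q_0^{2-2\theta}}.
\end{equation*}
Also $Q_0^2\le EE'\Delta$ by Eq.(\ref{eq:Delta}). In hyperbolic variables, the kernel of $E^t(B-B_\Lambda)E^{-s}$ is therefore dominated by
\begin{equation*}
 C\Lambda^{-2\theta}\,\Delta^{\theta-1}\,e^{(s+t)(\tau-\tau')/2}.
\end{equation*}
Near the origin $\Delta\ge c(\tau^2+y^2+\varphi^2)$, and far from it $\Delta\ge c\,e^{|\tau|+|y|}$. Since $\theta+\frac12|s+t|=\max(|s|,|t|)<1$, the kernel is integrable. Hence
\begin{equation}
 \|B-B_\Lambda\|_{s\to t}\le C\Lambda^{t-s}.
\label{eq:diff}
\end{equation}

Now read the identity
\begin{align}
 H^{-1}-H_\Lambda^{-1}&=aM_0^{-1}(1-aB_\Lambda)^{-1}(B-B_\Lambda)\nonumber\\
 &\quad\times(1-aB)^{-1}M_0^{-1}
\label{eq:res}
\end{align}
from right to left, as a sequence of maps $\HH\to\HH_\delta\to\HH_{-\delta}\to\HH$. The three estimates give the main result. \emph{For every regulator obeying Eq.(\ref{eq:R}) and every $0<\delta<\delta_a$,}
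\begin{equation}
 \|H_\Lambda^{-1}-H^{-1}\|\le C\,\Lambda^{-2\delta}.
\label{eq:main}
\end{equation}
No expansion in the coupling has been truncated, and neither the coupling nor the masses are readjusted.

\subsection{Other regularization schemes}
Replace $R$ by any real symmetric function $r_\Lambda(p,p')$ with $|r_\Lambda|\le1$ which tends to 1 pointwise. An example is the invariant mass cut-off $M_0,M_0'<\Lambda$ of \cite{LB}. Eqs.(\ref{eq:dom}), (\ref{eq:lower}), (\ref{eq:inv}) and (\ref{eq:res}) remain valid, and $B_\Lambda\to B$ strongly by dominated convergence.

Let $\chi$ be the indicator function of the compact set $M_0\le\rho$, and let $p$ lie in this set. Since
\begin{equation*}
 x(k-k')=x'k-xk'+\eta k ,
\end{equation*}
the first numerator in Eq.(\ref{eq:Q}) is at least $c|p-p'|^2$ for all $p'$. The same holds for the second. Thus $Q^2\ge c|p-p'|^2/(x'\xb')$, and the kernels of $\chi B$ and $\chi B_\Lambda$ are bounded by $C|p-p'|^{-2}$.

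In three dimensions, the part with $|p-p'|<\epsilon$ has norm $O(\epsilon)$, and the rest is Hilbert-Schmidt. Moreover $\|(1-\chi)M_0^{-1}\|\le1/\rho$. It follows that $M_0^{-1}B$ is compact. Dominated convergence in the Hilbert-Schmidt part also gives $\|M_0^{-1}(B-B_\Lambda)\|\to0$.

Insert
\begin{equation*}
 (1-aB)^{-1}M_0^{-1}=M_0^{-1}+a(1-aB)^{-1}BM_0^{-1}
\end{equation*}
into Eq.(\ref{eq:res}). The first term contributes $o(1)$ by the last estimate. The second is compact, so multiplication by $B-B_\Lambda$ sends it to zero in norm. \emph{Every such scheme gives $\|H_\Lambda^{-1}-H^{-1}\|\to0$, with the same $H$.}

\subsection{The renormalized spectrum}
The difference
\begin{equation*}
 H^{-1}-M_0^{-2}=aM_0^{-1}B(1-aB)^{-1}M_0^{-1}
\end{equation*}
is compact. By Weyl's theorem \cite{RS}, the essential spectrum of $H$ is $[(m_1+m_2)^2,\infty)$. The same is true for $H_\Lambda$.

The minimum of $M_0$ is at $p_0=(m_1/(m_1+m_2),0)$. Take
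\begin{equation*}
 \psi=\lambda^{-3/2}f\big((p-p_0)/\lambda\big)\,|\!\uparrow\uparrow\rangle,\qquad\lambda\to0,
\end{equation*}
with $f$ in an $n$-dimensional space of bounded functions of compact support. On the support of $\psi$, $M_0^2-(m_1+m_2)^2=O(\lambda^2)$ and $N_{11}/X$ tends to a positive constant. Also $Q^2$ equals a positive definite quadratic form in $p-p'$, up to a factor $1+O(\lambda)$. The interaction is thus $-\lambda$ times a strictly positive Coulomb form in $f$, up to $o(\lambda)$. It dominates for small $\lambda$, and $n$ is arbitrary.

\emph{Hence $H$ has infinitely many bound states $M_n^2$ below threshold.} For the regulators of Eq.(\ref{eq:R}), the min-max principle and Eq.(\ref{eq:main}) give
\begin{equation}
 \sup_n\left|M_n^{-2}(\Lambda)-M_n^{-2}\right|\le C\Lambda^{-2\delta}.
\label{eq:ev}
\end{equation}

\subsection{Renormalization by the subtraction method}
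In \cite{FP} the delta interaction is not discarded, but fixed by the pion mass. This can be done in the full equation as well. We use Krein's formula, as is standard for point interactions \cite{AGHH}. The coupling is now an operator on $\mathcal K=L^2(dx;\Pi\,\mathbb C^4)$.

Define the bounded map $T_\Lambda:\HH\to\mathcal K$ by
\begin{equation*}
 (T_\Lambda\psi)(x)=\int_{|k|<\Lambda}\!d^2k\;\Pi\psi(x,k).
\end{equation*}
Fix any bounded operator $\Theta\ge0$ on $\mathcal K$, and add a second contact term:
\begin{equation}
\begin{aligned}
 H_\Lambda^\Theta&=H_\Lambda-T_\Lambda^\dagger g_\Lambda T_\Lambda,\\
 g_\Lambda&=\Theta\,(1+T_\Lambda H_\Lambda^{-1}T_\Lambda^\dagger\,\Theta)^{-1}.
\end{aligned}
\label{eq:g}
\end{equation}
Since $T_\Lambda H_\Lambda^{-1}T_\Lambda^\dagger\ge0$, the inverse exists and $g_\Lambda$ is self-adjoint. Direct multiplication shows that
\begin{equation}
 (H_\Lambda^\Theta)^{-1}=H_\Lambda^{-1}+G_\Lambda\Theta G_\Lambda^\dagger,
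 \qquad G_\Lambda=H_\Lambda^{-1}T_\Lambda^\dagger .
\label{eq:krein}
\end{equation}

Put $Y_\Lambda=M_0^{-1}T_\Lambda^\dagger$ and $(Yf)(p)=f(x)/M_0$. With $m=\min(m_1,m_2)$ one has $M_0^2\ge|k|^2+m^2$ and $E\ge|k|$. For $0<s<1$ the integral
\begin{equation*}
 \int\!\frac{d^2k}{|k|^{2s}(|k|^2+m^2)}
\end{equation*}
converges, and its part with $|k|>\Lambda$ is $O(\Lambda^{-2s})$. So $Y$ is bounded from $\mathcal K$ to $\HH_{-s}$, and $Y-Y_\Lambda=O(\Lambda^{-s})$ there. The operator $G=M_0^{-1}(1-aB)^{-1}Y$ is therefore bounded from $\mathcal K$ to $\HH$. It is injective, since each factor is. Furthermore,
\begin{align*}
 G-G_\Lambda&=M_0^{-1}(1-aB_\Lambda)^{-1}\\
 &\quad\times\left[Y-Y_\Lambda+a(B-B_\Lambda)(1-aB)^{-1}Y\right].
\end{align*}
Choose $0<\delta<s<\delta_a$, and regard the last $Y$ as a map into $\HH_{\delta-s}$. By Eqs.(\ref{eq:neu}) and (\ref{eq:diff}), the bracket is $O(\Lambda^{-\delta})$ as a map into $\HH_{-s}$. \emph{Consequently, in operator norm,}
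\begin{equation}
 (H_\Lambda^\Theta)^{-1}=H^{-1}+G\Theta G^\dagger+O(\Lambda^{-\delta}).
\label{eq:Theta}
\end{equation}

The limit is bounded, positive and injective. It is thus the inverse of a positive self-adjoint operator $H^\Theta$, which does not depend on $R$. Different $\Theta$ give different Hamiltonians, because $G$ is injective.

For $\Theta=t|f\rangle\langle f|$ with $f\ne0$, the essential spectrum is unchanged. The lowest eigenvalue is
\begin{equation*}
 \big\|H^{-1}+t\,|Gf\rangle\langle Gf|\big\|^{-1}.
\end{equation*}
It falls continuously from $M_1^2$ to zero as $t$ runs from $0$ to $\infty$. \emph{Any mass in $(0,M_1]$ can be imposed on the ground state at infinite cut-off.}

\subsection{Three quarks}
In a baryon each pair has the coupling $a/2$. With the same counter term for each pair, the Hamiltonian is
\begin{equation*}
 \mathcal M_0^2-\frac a2\sum_{i<j}\frac{W_{\Lambda,ij}}{x_i+x_j},
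 \qquad\mathcal M_0^2=\sum_{i=1}^3\frac{|k_i|^2+m_i^2}{x_i}.
\end{equation*}
Here $W_{\Lambda,ij}$ acts on the relative variables of the pair, at fixed momentum of the third quark. The free mass squared of the pair, divided by $x_i+x_j$, is at most the sum of the terms $i$ and $j$ in $\mathcal M_0^2$. By Eq.(\ref{eq:hardy}), the total interaction is bounded by $(a/a_c)\mathcal M_0^2$. Each $B_{\Lambda,ij}$ converges strongly, and Eq.(\ref{eq:inv}) applies with $\mathcal M_0$. \emph{For $a<a_c$ the baryon Hamiltonian is positive as well, and its inverse converges strongly to a regulator independent limit.}

\section{Two kinds of collapse}
\label{sec:6}
It remains to show that neither hypothesis can be relaxed. Let $a>0$, and let $h_\Lambda$ be the quadratic form of Eq.(\ref{eq:bse}) without a counter term. By its levels we mean the min-max values over test functions. On any finite dimensional space of test functions, $h_\Lambda\to h_\infty$ by dominated convergence. It suffices therefore to construct trial states for $h_\infty$.

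\textbf{Too few counter terms}.
The kernel $1/D$ is of Carleman type:
\begin{equation*}
 I[f]=\int\!\frac{f^*(x)f(x')}{D}\,dx\,dx'
 =\int_0^\infty\!\!dt\left|\int\!\frac{dx}{\xb}f(x)e^{-tx/\xb}\right|^2 .
\end{equation*}
By the uniqueness of the Laplace transform, $I[f]>0$ for every bounded $f\ne0$ with compact support in $(0,1)$. On an $n$-dimensional space of such functions, $I[f]\ge c\|f\|^2$. For $\lambda\ge\max(m_1,m_2)$ take
\begin{equation*}
 \psi=\frac{f(x)}{|k|^2}\,|\!\uparrow\downarrow\rangle
 \quad\text{for }\lambda<|k|<\lambda e^\ell ,
\end{equation*}
and zero otherwise. Then $\|M_0\psi\|^2\le C\ell\|f\|^2$ and $\|\psi\|^2\le\pi\lambda^{-2}\|f\|^2$. The expectation value of $V^\mathrm{ct}_\infty$ is $4a\ell^2I[f]$. By Eq.(\ref{eq:hardy}),
\begin{equation*}
 h_\infty[\psi]\le\left[(1+a/a_c)\,C\ell-4ac\,\ell^2\right]\|f\|^2 .
\end{equation*}
For a large $\ell$, independent of $\lambda$, this is below $-\|f\|^2\le-\lambda^2\|\psi\|^2/\pi$.

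Both $n$ and $\lambda$ are arbitrary. A counter term of rank $r$ vanishes on a subspace of codimension at most $r$. \emph{For every $a>0$, every level tends to $-\infty$ if the rank of the counter term stays bounded, however it depends on $\Lambda$.} The single subtraction which renormalizes the model of \cite{FP} is thus not enough for the full equation.

The same states show that Eq.(\ref{eq:ct}) is minimal. Replace $1/D$ there by a locally integrable kernel $w(x,x')$, independent of $\Lambda$. The lowest level then tends to $-\infty$ unless $\langle f,wf\rangle\ge I[f]$ for all such $f$.

\textbf{Too strong a coupling}.
Now let $a>a_c$, and let $\psi$ have only the component $\uparrow\uparrow$. For massless quarks,
\begin{equation*}
 N_{11}=\sqrt X\,EE'\,e^{-i(\varphi-\varphi')} .
\end{equation*}
In terms of $\Phi=\sqrt J\,Ee^{i\varphi}\psi$, the massless form is therefore exactly
\begin{equation}
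 h^0[\psi]=\|\Phi\|^2-a\langle\Phi,K*\Phi\rangle .
\label{eq:h0}
\end{equation}
Choose a smooth function $\zeta\ne0$ of compact support and an integer $n$, and put
\begin{equation*}
 \Phi=\zeta(y/\ell)\prod_{j=1}^n\Big(1+\frac1j\,\partial_\tau\Big)\zeta(\tau/\ell).
\end{equation*}
The derivatives change $\Phi$ by $O(1/\ell)$ in relative norm. As $\ell\to\infty$, dominated convergence gives
\begin{equation*}
 \frac{\langle\Phi,K*\Phi\rangle}{\|\Phi\|^2}\to\int\!K=\frac1{a_c}.
\end{equation*}
Fix $\ell$ so large that $h^0[\psi]<0$.

The function $\psi_\lambda=\lambda^{-1}\psi(x,k/\lambda)$ has the same norm as $\psi$. The quantity $\lambda^{-2}h_\infty[\psi_\lambda]$ is the form of $\psi$ at the masses $m_i/\lambda$, and it tends to $h^0[\psi]$ by dominated convergence. So $h_\infty[\psi_\lambda]\to-\infty$ as $\lambda\to\infty$.

These states are annihilated by $\Pi$. In addition, for every $x$,
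\begin{equation*}
 \int\!d^2k\;k^{j_1}(k^*)^{j_2}\,\psi_\lambda(x,k)=0,\qquad j_1+j_2\le n .
\end{equation*}
For $j_1+j_2=0$ this follows from the integration over $\varphi$. Otherwise the moment is proportional to $\int e^{(j_1+j_2)\tau}\Phi\,d\tau$, which vanishes by partial integration. Two classes of counter terms therefore have no effect on these states at large $\Lambda$:
\begin{itemize}
\item[$\bullet$] all those which act on antiparallel helicities only;
\item[$\bullet$] all contact terms, meaning kernels which are polynomials of bounded degree in the components of $k$ and $k'$ on the region $|k|,|k'|<\Lambda$. The coefficients may depend on $x$, $x'$, the helicities and $\Lambda$.
\end{itemize}
\emph{For $a>a_c$, the lowest level tends to $-\infty$ with any sum of such counter terms.} In particular, the constant in Eq.(\ref{eq:hardy}) is the best possible one, for all masses.

\section{Finite versus infinite cut-off}
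\label{sec:7}
The question raised in \cite{Pauli}, whether the cut-off of a bound state problem may be sent to infinity, has two answers for Eq.(\ref{eq:bse}).

For $a<a_c$ it may. After the counter term has been added, the scale and the shape of the regulator affect the masses only at order $\Lambda^{-2\delta}$. They are not parameters of the theory. A short-distance freedom can be kept through the operator $\Theta$, which refers to no regulator.

For $a>a_c$, that is for $\alpha>0.17135\ldots$ in QCD, the spectrum collapses with all the counter terms just listed. Here Sec.~\ref{sec:6} supports the conclusion of \cite{Pauli}, whose value $\alpha=0.69$ lies far above the threshold.

The threshold is also below the value $a=0.3$ which is customary in light-cone positronium. The subtraction of \cite{Wiecki} acts on antiparallel helicities only, and a photon mass scales away with the fermion masses. The continuum Hamiltonian of that work is therefore unbounded from below at $a=0.3$. The trial states have $\psi_{\uparrow\uparrow}\propto e^{-i\varphi}$, so they lie in the sector $J_z=0$ of the ground state. This does not contradict the convergence seen in finite bases, since the states occupy a wide range of momenta far above the mass.

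\section{Summary and Conclusions}
\label{sec:8}
The effective light-cone Hamiltonian with one-gluon exchange has been renormalized at infinite cut-off, with its complete spinor structure. Two observations made this possible. The subtracted spinor matrix is a sum of squares, Eq.(\ref{eq:gram}), and the kernel which dominates it is a convolution, Eq.(\ref{eq:K}). They lead to the exact critical coupling, Eq.(\ref{eq:ac}), and to the regulator independent limit, Eq.(\ref{eq:main}).

Several questions remain open. At $a=a_c$ only the lower bound has been proved. The exponent in Eq.(\ref{eq:main}) has not been shown to be optimal. It is not known whether some choice of $\Theta$ restores rotational invariance. Finally, self-energies and higher Fock states are absent from Eq.(\ref{eq:bse}). Section~\ref{sec:6} shows that a cut-off free description of mesons at strong coupling needs more than contact terms added to this equation.

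\end{document}
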